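\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}

\begin{document}

\title{A non-antidiagonal limit shape for patterns beginning with 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Troyka, extending conjectures of Bevan, asserts that a uniformly random permutation avoiding finitely many sum-decomposable patterns converges to the antidiagonal permuton. We show that this fails even in the special case where every pattern begins with $1$, and already for three patterns of length five. The permutations avoiding $14325$, $15324$ and $15423$ converge to a permuton supported on three line segments, none of which lies along the antidiagonal. We also determine the growth rate of this class in terms of a random walk in a wedge.
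\end{abstract}

\maketitle

\section{Introduction}

A permutation $\pi=\pi_1\cdots\pi_n$ \emph{contains} the pattern $\beta$ if some subsequence of $\pi$ has the same relative order as $\beta$, and \emph{avoids} $\beta$ otherwise. For a set $B$ of patterns, $\Av(B)$ is the class of permutations avoiding every member of $B$, and $\Av_n(B)$ consists of those of length $n$. Write $I_a=12\cdots a$ and $J_a=a\cdots21$; both are empty when $a=0$.

A pattern of length $k$ is \emph{sum-decomposable} if its first $j$ entries are its $j$ smallest, for some $0<j<k$. The simplest examples are the patterns that begin with $1$ or end with $k$. Rotating the plot of a permutation by $180^\circ$ exchanges these two families and respects containment.

\subsection{Permutons and the antidiagonal conjecture}

A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals \cite{HKMRS}. Random permutations $\pi^{(n)}$ of length $n$ \emph{converge} to a permuton $\Lambda$ if the uniform measure on the points $(i/n,\pi^{(n)}_i/n)$ tends weakly to $\Lambda$, in probability. The \emph{antidiagonal permuton} is the uniform measure on the segment from $(0,1)$ to $(1,0)$.

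The following conjecture generalizes earlier ones of Bevan. It appears as Conjecture 3 in \cite{BBBP}, and is listed as open in the recent survey of Borga, F\'eray and Winkler \cite{BFW}.

\begin{conjecture*}[Troyka]
If $B$ is a finite nonempty set of sum-decomposable patterns, then a uniformly random element of $\Av_n(B)$ converges to the antidiagonal permuton.
\end{conjecture*}

The conjecture holds for single patterns of length three, by work of Miner and Pak \cite{MinerPak} and of Madras and Pehlivan \cite{MadrasPehlivan}. It holds for increasing patterns, by Hoffman, Rizzolo and Slivken \cite{HRS}. Hohmeier and Slivken \cite{HS} proved it for a family of patterns that are Wilf-equivalent to an increasing pattern.

\subsection{Fillings and growth diagrams}

Fix a word in the letters $U$ and $D$. Consider the sequences of permutations, starting and ending with the empty one, in which each $U$ appends a new last entry of any relative value and each $D$ deletes the largest entry. Such a sequence is the same thing as a filling, with one point in each row and column, of the Ferrers board whose border spells the word. Its terms are the patterns in the rectangles below and to the left of the successive border points.

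We use Fomin's growth diagrams in the following form.

\begin{theorem}[{see \cite[Theorems 1 and 2]{Kratt}}]\label{thm:growth}
Replacing each permutation by its Robinson--Schensted shape is a bijection from these sequences to the sequences of partitions, starting and ending with the empty one, in which each $U$ adds a box and each $D$ removes a box.
\end{theorem}

The number of rows of a shape is the length of a longest decreasing subsequence, and the number of columns is the length of a longest increasing one. A monotone permutation can be built up or taken apart in only one way, and so can its shape. Hence Theorem \ref{thm:growth} also applies to sequences that start and end with prescribed monotone permutations.

Conjugating all the shapes exchanges increasing and decreasing subsequences. This is Krattenthaler's proof of the shape-Wilf-equivalence of Backelin, West and Xin \cite{BWX}. Their theorem and Regev's asymptotics \cite{Regev} give
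\begin{equation}\label{eq:regev}
 u_t:=|\Av_t(3214)|=|\Av_t(1234)|\asymp 9^t(t+1)^{-4}.
\end{equation}

\subsection{Summary of results}

Throughout the paper,
\[
 \C=\Av(14325,\ 24315,\ 34215),
\]
and $\C_n$ is the set of its members of length $n$. Rotating $\C$ gives $\Av(14325,15324,15423)$.

For $p,\theta\in(0,1)$ put $\tau=p+\theta(1-p)$. Let $\Lambda_{p,\theta}$ be the permuton that spreads
\begin{itemize}
 \item mass $p$ uniformly on the segment from $(0,1)$ to $(\tau,0)$,
 \item mass $\tau-p$ uniformly on the segment from $(0,1)$ to $(\tau,1-\theta)$,
 \item mass $1-\tau$ uniformly on the segment from $(\tau,1-\theta)$ to $(1,0)$.
\end{itemize}
In Section \ref{sec:weights} we define constants $y\in(3/4,9/10]$ and $\theta\in(0,1)$. In Section \ref{sec:limit} we prove the following.

\begin{theorem*}
A uniformly random element of $\C_n$ converges to $\Lambda_{p,\theta}$, where $p=1/(1+9y)$. Moreover $|\C_n|^{1/n}\to 9+1/y$.
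\end{theorem*}

Section \ref{sec:structure} cuts the members of $\C$ into blocks. In a typical member, one block contains a positive fraction of all the entries but very few left-to-right minima. The minima lying below that block must therefore be placed far to its left, away from the antidiagonal. The appearance of a single giant block is an instance of condensation, which is familiar from random trees \cite{JS}; we prove what we need directly.

The letters $c$ and $C$ denote positive constants whose values may change from line to line.

\section{Cores, Segments and Blocks}\label{sec:structure}

By a \emph{minimum} of $\pi$ we always mean a left-to-right minimum. The pattern $\sigma$ formed by the other entries is the \emph{core} of $\pi$.

If $\sigma$ has length $m$, its \emph{gaps} are numbered $0,\dots,m$, with gap $g$ following the first $g$ entries. An entry of $\sigma$ is \emph{open at $g$} if it lies to the left of gap $g$ and is smaller than some entry to the right of gap $g$. The $k$ minima of $\pi$ lie in gaps $0=g_1\le g_2\le\dots\le g_k$ of its core.

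\begin{lemma}\label{lem:core}
The permutation $\pi$ belongs to $\C$ if and only if
\begin{enumerate}[(i)]
 \item $\sigma$ avoids $3214$;
 \item for each $i$, the entries open at $g_i$ are increasing;
 \item for each $i<k$, no entry is open at both $g_i$ and $g_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three patterns defining $\C$ arise from $3214$ by prepending an entry smaller than the $3$. So $\pi\notin\C$ exactly when $\pi$ has a copy $bcde$ of $3214$ in which $b$ is not a minimum. In such a copy $e$ is not a minimum either.

If neither $c$ nor $d$ is a minimum, then (i) fails. If only $d$ is a minimum, then $b$ and $c$ violate (ii) at its gap. Suppose that $c$ is a minimum. The last minimum at or before $d$ is smaller than $c$, so it comes after $c$. Then $b$ is open at the gaps of two consecutive minima, and (iii) fails.

Conversely, a violation of (i) is already such a copy. A violation of (ii) gives one in which $d$ is the $i$th minimum. A violation of (iii) gives one in which $c$ and $d$ are the $i$th and $(i+1)$st minima.
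\end{proof}

We next read the core from left to right. The encoding is a form of the container machines of Albert, Homberger, Pantone, Shar and Vatter \cite{AHPSV}. The \emph{state} of $\sigma$ at gap $g$ is the pattern of the entries open at $g$. There are two kinds of \emph{move}:
\begin{itemize}
 \item a \emph{push} appends a new last entry, of a specified relative value;
 \item a \emph{sweep} deletes the $j$ largest entries, for a specified $j\ge0$.
\end{itemize}
Passing an entry of $\sigma$ changes the state by a sweep if that entry is a right-to-left maximum, and by a push otherwise.

\begin{lemma}\label{lem:moves}
This gives a bijection between permutations of length $m$ and sequences of $m$ moves from the empty state to the empty state. A permutation avoids $3214$ (respectively $1234$) if and only if all its states avoid $321$ (respectively $123$).
\end{lemma}

\begin{proof}
Given the moves, create one entry for each and hand out the values $m,m-1,\dots,1$ in order, as follows. At a sweep, the entry created by the sweep takes the next value, and then the deleted entries take the next values from the top down. These values are forced, and they produce the given moves.

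For the second statement, the first three entries of a copy of $3214$ or $1234$ are open just before the fourth. Conversely, any three open entries are followed by an entry larger than all of them.
\end{proof}

\begin{definition}
An \emph{$(a,b)$-segment of length $t\ge0$} is a sequence of $t$ moves from $I_a$ to $I_b$, through states avoiding $321$, during which all $a$ initial entries are deleted.

A \emph{block} is a sequence of $\kappa\ge1$ segments of types $(0,a_2),(a_2,a_3),\dots,(a_\kappa,0)$, where $a_2,\dots,a_\kappa\ge1$. Its \emph{length} $\ell$ is the total number of moves.
\end{definition}

Cut the moves of the core of $\pi\in\C_n$ at the gaps $g_1,\dots,g_k$. By Lemmas \ref{lem:core} and \ref{lem:moves}, we obtain one segment after each minimum. These segments group uniquely into blocks $B_1,\dots,B_r$. Let $K_j$ be the number of segments in the first $j$ blocks, and let $L_j$ be their total length. Thus $K_r=k$ and $K_r+L_r=n$.

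Define $\xi_i=1$ if the value $n+1-i$ is a minimum of $\pi$, and $\xi_i=0$ otherwise. Let $\Gamma_i$ be the number of zeros before the $i$th one in the word $\xi$. This is the number of core entries larger than the $i$th minimum.

The blocks and the word determine $\pi$. Conversely, take any blocks with $K_r+L_r=n$ and any binary word of length $n$ with $K_r$ ones. They define a permutation with a designated decreasing subsequence. Call them \emph{compatible} if, for every $i$, each core entry created in the $i$th segment is larger than the $i$th designated entry. This says exactly that the designated entries are the minima.

\begin{proposition}\label{prop:bijection}
The members of $\C_n$ correspond bijectively to compatible pairs of a block sequence and a word. Compatibility implies
\begin{equation}\label{eq:necessary}
 \Gamma_{K_j}\ge L_j\qquad(1\le j\le r),
\end{equation}
and it is implied by
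\begin{equation}\label{eq:sufficient}
 \Gamma_{K_{j-1}+1}\ge L_j\qquad(1\le j\le r).
\end{equation}
\end{proposition}

\begin{proof}
The bijection follows from the discussion above. Under compatibility, all $L_j$ core entries of the first $j$ blocks exceed the $K_j$th minimum, which gives \eqref{eq:necessary}.

The state is empty at the end of a block, so the first $L_j$ core entries are the $L_j$ largest. Under \eqref{eq:sufficient} they exceed the first designated entry of block $j$, and hence all its designated entries.
\end{proof}

\section{A Probability Distribution on Blocks}\label{sec:weights}

Define
\[
 T_t(a,b)=3^{b-a}\,9^{-t}\cdot\#\{(a,b)\text{-segments of length }t\},
 \qquad T(a,b)=\sum_{t\ge0}T_t(a,b).
\]
We first interpret these weights as probabilities.

\subsection{Segments as walks}

Consider a walk on pairs $(x,\text{phase})$, where $x=(x_1,x_2)\in\mathbb{Z}^2$ and the phase is $\up$ or $\dn$. Its steps are
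\begin{align*}
 (x,\up)&\longrightarrow (x+e_1,\up),\ \ (x+e_2,\up),\ \ (x,\dn),\\
 (x,\dn)&\longrightarrow (x-e_1,\dn),\ \ (x-e_2,\dn),\ \ (x,\up),
\end{align*}
each with probability $1/3$. The walk starts in phase $\up$, and a \emph{round} ends at each later time at which the phase is $\up$. We use three versions of it.
\begin{itemize}
 \item The \emph{free} walk starts at the origin and is unrestricted. Its position after $t$ rounds is $X(t)$. The increments of $X$ are independent and identically distributed, with mean zero and exponential tails.
 \item The \emph{absorbed} walk is killed when it leaves the wedge $x_1\ge x_2\ge0$. Let $G_t(x,b)$ be the probability that, started at $x$, it survives $t$ rounds and is then at $(b,0)$.
 \item The \emph{reflected} walk starts at the origin and is killed when $x_1<x_2$. A step $-e_2$ attempted while $x_2=0$ leaves it in place, and is called a \emph{bounce}.
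\end{itemize}

\begin{lemma}\label{lem:walk}
The number of sequences of $t$ moves from $I_a$ to $I_b$ through states avoiding $321$ is $3^{a-b}9^tG_t((a,0),b)$. In particular $T_t(a,b)\le G_t((a,0),b)$.

Moreover, $T_t(a,b)$ is the probability that the reflected walk survives $t$ rounds, makes exactly $a$ bounces in them, and is then at $(b,0)$.
\end{lemma}

\begin{proof}
Split each sweep into single deletions and apply Theorem \ref{thm:growth}. States avoiding $321$ correspond to shapes $(x_1,x_2)$ with at most two rows, and increasing states to shapes with $x_2=0$. A push becomes a round with one step, and a sweep with $j$ deletions becomes a round with $j+2$ steps. In both cases the round has probability $9^{-1}3^{\Delta}$, where $\Delta$ is the change in the size of the state. This proves the first statement.

For the second, call the $a$ initial entries of a segment \emph{old} and the pushed entries \emph{new}. Erase the old entries, and record their deletions as idle steps. What remains is a sequence of moves from the empty state to $I_b$, with $a$ idle steps inside its sweeps.

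No information is lost. An old entry is larger than a new entry present at the same time exactly when the old one is deleted first. Ignoring avoidance, this rule recovers a unique sequence of moves from any such record.

The old entries are increasing and precede the new ones. So a copy of $321$ that uses an old entry consists of that entry followed by two new ones. Those two are still present when the old entry is deleted. Conversely, if the new entries are not increasing when an old entry is deleted, then that entry begins a copy of $321$.

Hence the valid records are those in which the new entries always avoid $321$ and are increasing at every idle step. Theorem \ref{thm:growth} turns these records into paths of the reflected walk, with the idle steps as bounces. Each such path has probability $3^{b-a}9^{-t}$.
\end{proof}

\subsection{The constants $y$ and $\theta$}

\begin{lemma}\label{lem:rows}
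We have
\[
 \sum_{b\ge1}T(0,b)\le1,\qquad \sum_{b\ge1}(b+\tfrac32)\,T(0,b)\le3,
\]
and, for every $a\ge1$,
\[
 \sum_{b\ge1}T(a,b)\le\tfrac38,\qquad \sum_{b\ge1}(b+\tfrac32)\,T(a,b)\le\tfrac32 .
\]
\end{lemma}

\begin{proof}
Let $\nu_a(j)$ be the probability that the reflected walk makes an $a$th bounce, and does so at $(j,0)$. Up to and including the killing time,
\[
 x_1-x_2+1+\#\{\text{bounces}\}
\]
is a nonnegative martingale starting at $1$. Stopping it at the $(a+1)$st bounce gives
\begin{equation}\label{eq:martingale}
 \sum_{j\ge0}(j+a+2)\,\nu_{a+1}(j)\le1\qquad(a\ge0).
\end{equation}

By Lemma \ref{lem:walk}, $T(a,b)$ is the expected number of visits to $((b,0),\up)$ made after exactly $a$ bounces. Such a visit occurs at time zero, or by a step from $((b-1,0),\up)$, or by a step from $((b,0),\dn)$. From the last of these, a change of phase is exactly as likely as a bounce. Therefore
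\begin{equation}\label{eq:visits}
 T(a,b)=\mathbf{1}_{a=b=0}+\tfrac13T(a,b-1)+\nu_{a+1}(b),
\end{equation}
where $T(a,-1)=0$. Solving this recurrence,
\[
 T(a,b)=3^{-b}\,\mathbf{1}_{a=0}+\sum_{j\le b}3^{j-b}\nu_{a+1}(j).
\]

Now sum over $b\ge\max(j,1)$. The sum of $3^{j-b}$ is $1/2$ for $j=0$ and $3/2$ for $j\ge1$. It is therefore at most $(j+2)/2$, and also at most $3(j+3)/8$. The sum of $(b+\frac32)3^{j-b}$ is $3/2$ for $j=0$ and $3(j+2)/2$ for $j\ge1$. All four bounds now follow from \eqref{eq:martingale}.
\end{proof}

\begin{lemma}\label{lem:absorbed}
The absorbed walk has the following properties.
\begin{enumerate}[(a)]
 \item $\sum_{t\ge1}G_t(x,0)$ is at most $1/6$ if $x=(0,0)$, and at most $1/9$ otherwise.
 \item $\sum_{t\ge1}\sum_{b\ge0}G_t(x,b)\le2$ for every $x$.
 \item Started at $(a,0)$, it begins at most $3(a+\frac32)$ rounds in expectation.
\end{enumerate}
\end{lemma}

\begin{proof}
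(a) Let $s=((1,0),\dn)$. From the region $x_1+x_2\ge2$, the walk can enter the region $x_1+x_2\le1$ only by stepping to $s$ from $((2,0),\dn)$ or $((1,1),\dn)$. From either of these, that step is exactly as likely as being killed. So from the region $x_1+x_2\ge2$ the walk reaches $s$ with probability at most $1/2$. From $((1,0),\up)$ it does so with probability at most $\frac13+\frac23\cdot\frac12=\frac23$.

The probability $q$ of reaching $((0,0),\dn)$ from $s$ therefore satisfies $q\le\frac13+\frac13\cdot\frac23\,q$, which gives $q\le3/7$. Hence from $(x,\up)$ with $x\ne(0,0)$, the walk reaches $((0,0),\up)$ with probability at most
\[
 \tfrac23\cdot\tfrac37\cdot\tfrac13=\tfrac2{21}.
\]
The probability of returning to $((0,0),\up)$ is then at most $\frac19+\frac13\cdot\frac2{21}=\frac17$. The expected number of returns is at most $1/6$, and $\frac2{21}\cdot\frac76=\frac19$.

(b) Argue as for \eqref{eq:visits}, replacing $\nu_{a+1}(b)$ by the probability of being killed by a step $-e_2$ from $(b,0)$. These probabilities sum to at most $1$. Put $\delta=\mathbf{1}_{x_2=0}$. Then $\sum_{t\ge0}\sum_bG_t(x,b)\le\frac32(1+\delta)$, and the term $t=0$ contributes $\delta$.

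(c) Let $\epsilon=1$ in phase $\up$ and $\epsilon=0$ in phase $\dn$, and put
\[
 V=\tfrac32\bigl[(x_1-x_2+1)(x_2+1+\epsilon)+\epsilon\bigr].
\]
In either phase, each of the two factors has mean increment $0$, and the product of their increments has mean $-1/3$. The mean increment of $\epsilon$ is $-1/3$ in phase $\up$ and $1/3$ in phase $\dn$. So $V$ has mean increment $-1$ in phase $\up$ and $0$ in phase $\dn$.

The function $V$ is nonnegative up to and including the killing time. The expected number of steps taken from phase $\up$ is therefore at most the initial value $3a+\frac92$.
\end{proof}

Give a block the weight $y^\kappa9^{-\ell}$, and let $\Phi(y)$ be the total weight of all blocks. The powers of $3$ in the definition of $T$ telescope, so
\[
 \Phi(y)=\sum_{\kappa\ge1}y^\kappa\sum_{a_2,\dots,a_\kappa\ge1}T(0,a_2)T(a_2,a_3)\cdots T(a_\kappa,0).
\]
By Lemmas \ref{lem:walk} and \ref{lem:absorbed}(a), we have $T(0,0)\le7/6$, and $T(a,0)\le1/9$ for $a\ge1$. By Lemma \ref{lem:rows}, the coefficient of $y^\kappa$ is then at most $\frac19(3/8)^{\kappa-2}$ for $\kappa\ge2$. So $\Phi$ is finite, continuous and increasing on $[0,1]$. The segments of lengths $0$ and $1$ give $T(0,0)\ge10/9$, and hence $\Phi(9/10)\ge1$.

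\begin{definition}
Let $y\in(0,9/10]$ be the solution of $\Phi(y)=1$. The weights $y^\kappa9^{-\ell}$ then form a probability distribution on blocks. With respect to this distribution, put
\[
 \theta=\frac{\EE\ell}{9y\,\EE\kappa}.
\]
\end{definition}

The bound on the coefficients of $\Phi$ shows that $\kappa$ has an exponential tail.

For $a\ge1$, let $\varphi(a)$ be the total weight of the initial parts of blocks that consist of whole segments and end in $I_a$. Let $\psi(a)$ be the total weight of the final parts that start from $I_a$. Here each segment contributes $y$ times its weight in $T$. Set $\varphi(0)=\psi(0)=1$. For $a,b\ge1$ we have
\begin{equation}\label{eq:phipsi}
 \varphi(b)=y\sum_{a'\ge0}\varphi(a')T(a',b),\qquad
 \psi(a)=y\sum_{b'\ge0}T(a,b')\psi(b').
\end{equation}
The expected number of segments of length $t$ in a random block is
\begin{equation}\label{eq:expected}
 y\sum_{a,b\ge0}\varphi(a)\,T_t(a,b)\,\psi(b).
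\end{equation}

\begin{proposition}\label{prop:theta}
We have $y>3/4$ and $0<\theta<1$.
\end{proposition}

\begin{proof}
Since $y\le9/10$, we have $y/(1-\frac38y)\le72/53$. Summing geometric series with Lemma \ref{lem:rows} gives
\[
 \sum_{a\ge1}\varphi(a)\le\frac{72}{53},\qquad
 \psi(b)\le\frac8{53}\quad(b\ge1).
\]
Applying Lemma \ref{lem:rows} once more in \eqref{eq:phipsi},
\[
 \sum_{a\ge1}(a+\tfrac32)\,\varphi(a)\le\frac9{10}\Bigl(3+\frac32\cdot\frac{72}{53}\Bigr)<4.6 .
\]
Also $1=\Phi(y)\le y(\frac76+\frac8{53})<\frac43y$, so $y>3/4$.

By Lemma \ref{lem:absorbed}(a) and (b), for every $x$,
\[
 \sum_{t\ge1}\sum_{b\ge0}G_t(x,b)\psi(b)\le\frac16+\frac{16}{53}<0.47 .
\]
A path with $t$ rounds can be cut at the beginning of a round in $t$ ways. The Markov property and Lemma \ref{lem:absorbed}(c) therefore give
\[
 \sum_{t,b}t\,T_t(a,b)\psi(b)\le\sum_{t,b}t\,G_t((a,0),b)\psi(b)\le0.47\cdot3(a+\tfrac32).
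\]
Inserting this in \eqref{eq:expected},
\[
 \EE\ell\le y\cdot0.47\cdot3\,(1.5+4.6)<9y .
\]
Finally, $\EE\kappa\ge1$ and $\EE\ell>0$.
\end{proof}

\subsection{The probability of a long block}

In this subsection we abbreviate $A=a+1$ and $B=b+1$.

\begin{lemma}\label{lem:kernel}
For all $a,b,t\ge0$,
\[
 T_t(a,b)\le C A^2B^2(t+1)^{-4}\qquad\text{and}\qquad T(a,b)\le CA^2B^2(A+B)^{-5.7}.
\]
\end{lemma}

\begin{proof}
Run the reflected and free walks with the same steps. The event describing $T_t(a,b)$ in Lemma \ref{lem:walk} implies $X(t)=(b,-a)$. Since $\EE|X(t)|^{2r}\le C_rt^r$, for each fixed $r\ge1$ we have
\begin{equation}\label{eq:moment}
 T_t(a,b)\le C_r\bigl(t/(A+B)^2\bigr)^r\qquad(t\ge1).
\end{equation}
Taking $r=4$ proves the first bound when $b>t/2$ and $t\ge1$. The case $t=0$ is trivial, so assume $b\le t/2$.

Conjugate all shapes in Theorem \ref{thm:growth}. This maps the $(a,b)$-segments of length $t$ injectively to sequences of $t$ moves from $J_a$ to $J_b$ through states avoiding $123$. Prepend the $a$ pushes that build $J_a$, and append one sweep that deletes everything. By Lemma \ref{lem:moves} we obtain a permutation of length $N=a+t+1$ that avoids $1234$. Its first $a$ entries are decreasing, and so are its $b$ smallest entries.

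By the Robinson--Schensted correspondence, the number of such permutations is
\[
 \sum_\lambda f^{\lambda/(a)}f^{\lambda/(b)},
\]
where $\lambda$ ranges over partitions of $N$ with at most three rows and $f$ counts standard tableaux. By Pieri's rule \cite[Chapter 7]{Stanley}, $f^{\lambda/(a)}$ is the sum of $f^\eta$ over all $\eta$ for which $\lambda/\eta$ is a horizontal strip of size $a$. Each $\lambda$ is related in this way to at most $\binom{a+2}2$ partitions $\eta$, and vice versa. Hence
\[
 \sum_\lambda\bigl(f^{\lambda/(a)}\bigr)^2\le\binom{a+2}2^2u_{N-a},
\]
and likewise for $b$. Both $N-a$ and $N-b$ are at least $(t+1)/2$. By the Cauchy--Schwarz inequality and \eqref{eq:regev}, the number of segments is at most
\[
 CA^2B^2\,3^{2N-a-b}(t+1)^{-4}.
\]
Since $2N-a-b=2t+2+a-b$, the first bound follows.

For the second bound, sum \eqref{eq:moment} with $r=80$ over $t\le(A+B)^{1.9}$, and sum the first bound over the remaining $t$.
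\end{proof}

\begin{proposition}\label{prop:tail}
For $s\ge1$ we have $\PP(\ell>s)\le Cs^{-2.9}$.
\end{proposition}

\begin{proof}
For $0\le\alpha<3$, splitting the sum at $A=B$ shows that
\[
 \sum_{A\ge1}A^{-\alpha}\cdot A^2B^2(A+B)^{-5.7}\le CB^{-\alpha-0.7}.
\]
By \eqref{eq:phipsi} and Lemma \ref{lem:kernel}, a bound $\varphi(a)\le CA^{-\alpha}$ therefore improves to $\varphi(a)\le CA^{-\alpha-0.7}$. The same holds for $\psi$, because the bound on $T(a,b)$ is symmetric in $a$ and $b$.

Both functions are bounded. Starting from $\alpha=0$ and improving five times gives $\varphi(a),\psi(a)\le CA^{-3.5}$. Thus $\sum_aA^2\varphi(a)$ and $\sum_bB^2\psi(b)$ converge. By Lemma \ref{lem:kernel}, the quantity \eqref{eq:expected} is at most $C(t+1)^{-4}$.

If $\ell>s\ge2$, then either $\kappa>\log^2s$ or some segment is longer than $s/\log^2s$. The first event has probability at most $Ce^{-c\log^2s}$, and the second at most $Cs^{-3}\log^6s$.
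\end{proof}

\section{The Limit Shape}\label{sec:limit}

Put
\[
 \mu=9+\frac1y,\qquad p=\frac1{1+9y},\qquad\text{so that}\qquad yp=\frac{1-p}9=\frac1\mu .
\]
Let $B_1,B_2,\dots$ be independent random blocks with the distribution of Section \ref{sec:weights}. Independently of these, let $\xi_1,\xi_2,\dots$ be independent bits, each equal to $1$ with probability $p$. Define $K_j$, $L_j$ and $\Gamma_i$ for these infinite sequences as in Section \ref{sec:structure}.

Suppose that $\pi\in\C_n$ has $k$ minima. The probability that the two random sequences begin with the blocks and the word of $\pi$ is
\[
 y^k9^{-(n-k)}\cdot p^k(1-p)^{n-k}=\mu^{-n}.
\]
These events are disjoint for different $\pi\in\C_n$, because $K_j+L_j$ is strictly increasing in $j$. Let $E_n$ be their union. Then
\begin{equation}\label{eq:En}
 \PP(E_n)=\mu^{-n}|\C_n|,
\end{equation}
and conditioning on $E_n$ produces a uniformly random element of $\C_n$.

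\begin{lemma}\label{lem:lower}
We have $\PP(E_n)\ge cn^{-4}$.
\end{lemma}

\begin{proof}
Let $H_j$ be the event that $\Gamma_{K_{i-1}+1}\ge L_i$ for all $1\le i\le j$, and let $H=\bigcap_jH_j$. We have $\Gamma_i/i\to(1-p)/p=9y$ almost surely. By Proposition \ref{prop:theta},
\[
 \frac{\Gamma_{K_{j-1}+1}-\Gamma_1-L_j}{j}\longrightarrow9y\,\EE\kappa-\EE\ell>0
\]
almost surely. The infimum over $j$ of the numerator is therefore finite. It is independent of $\Gamma_1$, which has unbounded support. Hence $\PP(H)>0$.

For $j\ge0$, let $R_j=K_j+1+\Gamma_{K_j+1}$ be the position of the $(K_j+1)$st one in $\xi$. This is a delayed renewal process whose increments have finite mean $\rho$. It is aperiodic, since an increment can equal $1$. Let $F_n$ be the event that $R_j=n$ for some $j$.

For fixed $J$, the event $H_J$ is independent of the increments after $R_J$. The renewal theorem gives $\PP(F_n\cap H_J)\to\PP(H_J)/\rho$. Since $\PP(H_J\setminus H)\to0$ as $J\to\infty$, it follows that
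\[
 \liminf_n\PP(F_n\cap H)\ge\PP(H)/\rho>0 .
\]

Now suppose that $R_j=n$ and $H_j$ holds. This event depends only on $\xi$ and $B_1,\dots,B_j$. Put $t=\Gamma_{K_j+1}-L_j$, so that $0\le t\le n$. By Lemma \ref{lem:moves} and \eqref{eq:regev}, the next block is a single segment of length $t$ with probability $y9^{-t}u_t\ge cn^{-4}$.

When this happens, $K_{j+1}+L_{j+1}=n$, the word $\xi_1\cdots\xi_n$ has $K_{j+1}$ ones, and \eqref{eq:sufficient} holds with $r=j+1$. So $E_n$ occurs. Summing over $j$ gives $\PP(E_n)\ge cn^{-4}\,\PP(F_n\cap H)$.
\end{proof}

Call a block \emph{long} if $\ell>n^{0.97}$, and \emph{short} otherwise. Let $L_j'$ be the total length of the short blocks among the first $j$.

\begin{lemma}\label{lem:typical}
Fix $\varepsilon>0$. Conditionally on $E_n$, the following hold with probability tending to $1$.
\begin{enumerate}[(a)]
 \item At most one of $B_1,\dots,B_n$ is long.
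 \item For all $j\le n$, each of $|K_j-j\,\EE\kappa|$, $|L'_j-j\,\EE\ell|$ and $|\xi_1+\dots+\xi_j-pj|$ is at most $\varepsilon n$.
 \item Every state of the core has at most $\varepsilon n$ entries.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lower}, it suffices to show that each failure occurs together with $E_n$ with probability $o(n^{-4})$.

(a) Given the blocks, the event $E_n$ prescribes the value of the binomial variable $\xi_1+\dots+\xi_n$. So its conditional probability is at most $Cn^{-1/2}$. By Proposition \ref{prop:tail}, the probability in question is at most
\[
 Cn^{-1/2}\cdot n^2\,(n^{0.97})^{-5.8}=Cn^{-4.126}.
\]

(b) The first and third quantities involve sums of independent variables with exponential tails, so Chernoff's bound applies. The summands of $L'_j$ are at most $n^{0.97}$. They have bounded variance by Proposition \ref{prop:tail}, and their mean tends to $\EE\ell$. Bernstein's inequality bounds the failure probability by $Cn\exp(-cn^{0.03})$.

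(c) We bound the probability that one block has length at most $n$ and passes through a state with more than $\varepsilon n$ entries. The event $\kappa>\sqrt n$ has probability at most $Ce^{-c\sqrt n}$.

A given sequence of $t\le n$ moves underlies at most $(n+2)^{\sqrt n}$ blocks with $\kappa\le\sqrt n$, and each of these has probability at most $9^{-t}$. As in Lemma \ref{lem:walk}, the sequences of $t$ moves correspond to closed paths of the absorbed walk, each of probability $9^{-t}$. Under this correspondence the size of a state is $x_1+x_2$. So the remaining probability is at most
\[
 (n+1)(n+2)^{\sqrt n}\;\PP\Bigl(\max_{t\le n}\bigl(X_1(t)+X_2(t)\bigr)>\varepsilon n\Bigr)\le Ce^{-cn}.
\]
A union bound over the first $n$ blocks completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
A uniformly random element of $\C_n$ converges to $\Lambda_{p,\theta}$. Moreover
\[
 cn^{-4}\mu^n\le|\C_n|\le\mu^n .
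\]
\end{theorem}

\begin{proof}
The bounds follow from \eqref{eq:En} and Lemma \ref{lem:lower}. For the convergence, apply Lemma \ref{lem:typical} with $\varepsilon$ tending to $0$ slowly enough. We may assume that (a), (b) and (c) hold with errors $o(n)$, uniformly in all indices.

\emph{The long block.} The permutation has $k=pn+o(n)$ minima and $m=(1-p)n+o(n)$ core entries. Its number of blocks is $r=pn/\EE\kappa+o(n)$. The short blocks have total length
\[
 r\,\EE\ell+o(n)=9y\theta pn+o(n)=\theta(1-p)n+o(n).
\]
Since $\theta<1$, there is exactly one long block, and its length is $(1-\theta)(1-p)n+o(n)$.

Write the index of the long block as $j=\alpha r$. By (b) we have $K_j=\alpha pn+o(n)$, and hence $\Gamma_{K_j}=\alpha(1-p)n+o(n)$. On the other hand,
\[
 L_j=(\alpha\theta+1-\theta)(1-p)n+o(n).
\]
Now \eqref{eq:necessary} gives $(1-\theta)(1-\alpha)\le o(1)$, so $\alpha\to1$. The blocks after the long one therefore contain only $o(n)$ entries. By (b), every block has $o(n)$ minima.

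\emph{The values of the entries.} Let $\sigma$ be the core, and let $M$ be its largest entry to the right of gap $i-1$. Each of the values $1,\dots,M$ either lies to the right of that gap or is open there. By (c),
\[
 \sigma_i\le M\le m+1-i+o(n).
\]
The differences $\sigma_i-(m+1-i)$ sum to zero, so their absolute values sum to $o(n^2)$. Thus $\sigma_i=m-i+o(n)$ for all but $o(n)$ indices $i$.

Combining this with the bound on $\xi$ in (b), the $i$th core entry has value $(1-i/m)n+o(n)$ in the permutation, for all but $o(n)$ indices $i$. The $i$th minimum has value $(1-i/k)n+o(n)$.

\emph{The positions of the entries.} Consider a block with index $sr$ that precedes the long block. It is preceded by $spn+o(n)$ minima and $s\theta(1-p)n+o(n)$ core entries. So it lies at position $s\tau n+o(n)$.

After rescaling by $n$, its minima lie near $(s\tau,1-s)$. Its core entries, apart from the exceptions above, lie near $(s\tau,1-s\theta)$. As $s$ runs through $[0,1]$, these points trace the first two segments of $\Lambda_{p,\theta}$ uniformly, with masses $p$ and $\theta(1-p)=\tau-p$.

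Finally, a core entry of the long block with index $i=sm$ has $\theta-o(1)\le s\le1$ and lies at position $pn+i+o(n)$. Apart from the same exceptions, its rescaled point is near $(p+s(1-p),\,1-s)$. These points trace the third segment uniformly, with mass $1-\tau$.
\end{proof}

\subsection{Implications for the antidiagonal conjecture}

We have $p\ge10/91$ and $\tau<1$. So the first segment of $\Lambda_{p,\theta}$ carries more than a tenth of the mass, and apart from one endpoint it lies strictly below the antidiagonal. Rotating by $180^\circ$ gives the following.

\begin{corollary}
A uniformly random element of $\Av_n(14325,15324,15423)$ converges to the rotation of $\Lambda_{p,\theta}$ by $180^\circ$, which is not the antidiagonal permuton. In particular, Troyka's conjecture is false even for sets of patterns that all begin with $1$.
\end{corollary}

The bounds on $y$ also locate the growth rate.

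\begin{corollary}
The classes $\C$ and $\Av(14325,15324,15423)$ have growth rate $\mu=9+1/y$, and $91/9\le\mu<31/3$.
\end{corollary}

\section{Conclusions and Future Work}

Beginning every forbidden pattern with $1$ does not force an antidiagonal limit. Two facts about $\C$ drive the proof. Its minima can be placed only at the boundaries between segments, and its blocks are short enough on average that $\theta<1$.

Our argument uses all three patterns in Lemma \ref{lem:core}. It does not decide the conjecture for one pattern, and in particular it says nothing about $\Av(1324)$. So we ask: \emph{is there a single sum-decomposable pattern whose avoiders do not converge to the antidiagonal permuton?}

The constants $y$ and $\theta$ are given here by convergent series, and we do not know closed forms for them. It would also be of interest to find the exact polynomial order of $|\C_n|/\mu^n$.

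\begin{thebibliography}{99}

\bibitem{AHPSV}
M.~H. Albert, C.~Homberger, J.~Pantone, N.~Shar, and V.~Vatter.
\newblock Generating permutations with restricted containers.
\newblock {\em J. Combin. Theory Ser. A}, 157:205--232, 2018.

\bibitem{BWX}
J.~Backelin, J.~West, and G.~Xin.
\newblock Wilf-equivalence for singleton classes.
\newblock {\em Adv. in Appl. Math.}, 38(2):133--148, 2007.

\bibitem{BBBP}
M.~B\'ona, M.~Bouvel, R.~Brignall, and J.~Pantone.
\newblock Mini-Workshop: Permutation Patterns.
\newblock {\em Oberwolfach Rep.}, 2024.

\bibitem{BFW}
J.~Borga, V.~F\'eray, and P.~Winkler.
\newblock Permutons.
\newblock arXiv:2611.12104, 2026.

\bibitem{HRS}
C.~Hoffman, D.~Rizzolo, and E.~Slivken.
\newblock Scaling limits of permutations avoiding long decreasing sequences.
\newblock Preprint, 2019.

\bibitem{HS}
K.~Hohmeier and E.~Slivken.
\newblock Permuton limits for some permutations avoiding a single pattern.
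\newblock arXiv:2502.19541, 2025.

\bibitem{HKMRS}
C.~Hoppen, Y.~Kohayakawa, C.~G. Moreira, B.~R\'ath, and R.~M. Sampaio.
\newblock Limits of permutation sequences.
\newblock {\em J. Combin. Theory Ser. B}, 103(1):93--113, 2013.

\bibitem{JS}
T.~Jonsson and S.~\"O. Stef\'ansson.
\newblock Condensation in nongeneric trees.
\newblock {\em J. Stat. Phys.}, 142(2):277--313, 2011.

\bibitem{Kratt}
C.~Krattenthaler.
\newblock Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes.
\newblock {\em Adv. in Appl. Math.}, 37(3):404--431, 2006.

\bibitem{MadrasPehlivan}
N.~Madras and L.~Pehlivan.
\newblock Structure of random 312-avoiding permutations.
\newblock {\em Random Structures Algorithms}, 49(3):599--631, 2016.

\bibitem{MinerPak}
S.~Miner and I.~Pak.
\newblock The shape of random pattern-avoiding permutations.
\newblock {\em Adv. in Appl. Math.}, 55:86--130, 2014.

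\bibitem{Regev}
A.~Regev.
\newblock Asymptotic values for degrees associated with strips of Young diagrams.
\newblock {\em Adv. in Math.}, 41(2):115--136, 1981.

\bibitem{Stanley}
R.~P. Stanley.
\newblock {\em Enumerative Combinatorics, Volume 2}.
\newblock Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
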